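# Romeo and Juliet Is EXPTIME-Complete at Pathwidth Three and at Feedback Vertex Set Number Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the rendezvous game with adversaries, Facilitator tries to bring Romeo and Juliet together on a graph, and Divider uses $k$ mobile agents to keep them apart. Misra, Mulpuri, Tale, and Viramgami proved that deciding the winner is co-NP-hard on graphs of pathwidth at most 16 and on graphs of feedback vertex set number at most 14. We determine the exact complexity and the optimal constant in both statements. The problem is EXPTIME-complete at pathwidth three and at feedback vertex set number two, and it is known to be polynomial below either value. The second hardness result holds even for graphs of bounded treedepth.

## 1 Introduction

The following game is due to Fomin, Golovach, and Thilikos [2]. Romeo and Juliet start on vertices $s$ and $t$ of a connected graph $G$ and are controlled by *Facilitator*. Her opponent, *Divider*, places $k$ agents on other vertices, possibly several on one vertex. The players alternate, Facilitator first. In a turn, each piece of the moving player stays or crosses one edge, but may not enter a vertex held by the opponent. Facilitator wins if Romeo and Juliet ever share a vertex.

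> **Rendezvous**
> **Input:** A graph $G$, vertices $s,t$, and a positive integer $k$.
> **Question:** Does Facilitator have a winning strategy against $k$ agents?

**Known Results.** Fomin et al. [2] proved PSPACE-hardness and gave a $|V(G)|^{O(k)}$-time algorithm, which places the problem in EXPTIME. Gahlawat, Křišťan, and Valla [3] proved EXPTIME-completeness on general graphs. The work closest to ours is by Misra, Mulpuri, Tale, and Viramgami [5]. Answering a question of [2], they proved co-NP-hardness for feedback vertex set number at most 14 and for pathwidth at most 16. They also showed that Rendezvous is polynomial on graphs of treewidth at most two.

**Our Contributions.** We raise both hardness results of [5] to EXPTIME-completeness and make both constants optimal.

**Theorem 1.** *Rendezvous is EXPTIME-complete on*

1. *graphs of pathwidth at most 3 and feedback vertex set number at most 6, and*
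2. *graphs of feedback vertex set number at most 2 and treedepth at most 16.*

Graphs of pathwidth at most two, or of feedback vertex set number at most one, have treewidth at most two. Since $\mathsf P\ne\mathsf{EXPTIME}$, we obtain unconditional dichotomies.

**Corollary 2.** *Rendezvous is polynomial on graphs of pathwidth (or treewidth) at most $c$ if and only if $c\le2$. It is polynomial on graphs of feedback vertex set number at most $c$ if and only if $c\le1$.*

From [2, 5] we take the idea of constraining agents by races to possible meeting points, and from [5] the use of path lengths as deadlines. In [5], the initial placement of the agents encodes a certificate. Here the agents must maintain the tape of a machine. We pass information through small separators by *counting* the agents that can meet a deadline.

Three further tools are standard: power-sum checksums as in BCH codes, digit packing as in reductions to Subset Sum, and a reset that neutralizes the free initial placement, as in Kinnersley's work on Cops and Robbers [4].

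**Organization of the paper.** Section 2 gives two winning criteria and the source problem. Sections 3 and 4 prove the two parts of Theorem 1.

## 2 Preliminaries

### Winning criteria

We call Romeo and Juliet the *lovers* and reserve *agent* for Divider's pieces. Facilitator's turns are *rounds* and Divider's turns are *replies*. A position with Facilitator to move is *safe* if Divider wins from it. In a safe position, every move has a reply that leads to a safe position.

Let $P=p_0\dots p_\ell$ be a path between the lovers. Its *zone* consists of $V(P)$ and, for each inner vertex $p_i$ of degree at least three in $G$, all vertices at distance less than $\min(i,\ell-i)$ from $p_i$. We ignore the lovers' own vertices when calling zones disjoint.

**Lemma 3.** *In a safe position, the zone of every path between the lovers contains an agent.*

*Proof.* Suppose not. A shortest path from an agent to $p_i$ last joins $P$ at an end of $P$ or at a vertex of degree at least three, say $p_j$. Its length is at least $\min(j,\ell-j)+|i-j|\ge\min(i,\ell-i)$. So $p_i$ and $p_{\ell-i}$ are free in round $i\le\ell/2$, and the lovers meet by walking along $P$. ∎

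**Lemma 4.** *Let Divider be to move, and let $Z$ be a set of vertices that separates the lovers and contains neither. Assign a distinct agent to each vertex of $Z$, its target. Divider wins under either of these conditions.*

1. *Every agent is at most as far from its target as either lover is.*
2. *Let $Z_1$ be the set of targets within distance one of their agents. Every other assigned agent has a route to its target whose $i$-th vertex after the start lies in $Z_1$, or has distance at least $i$ from both lovers in $G-Z_1$.*

*Proof.* The first condition implies the second, using shortest routes. Under the second, the first reply occupies $Z_1$ for good. Before reply $i$ the lovers have moved $i-1$ times. They can therefore neither obstruct an agent nor reach its target first. ∎

In this situation we say that *$Z$ wins*.

### Checksum systems

A *checksum system* consists of positive integers $w=(w_1,\dots,w_n)$, a finite set $Q$ with $|Q|\ge6$, a map $\varphi\colon Q\to\mathbb N$, and relations $E_1,E_2\subseteq Q^2$. Numbers are written in unary.

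A *configuration* is a pair $(q,\tau)\in Q\times\{0,1\}^n$ with $w\cdot\tau=\varphi(q)$. A *$j$-step* is an ordered pair of configurations $(q,\tau),(q',\tau')$ with $(q,q')\in E_j$. Its *size* is the Hamming distance between $\tau$ and $\tau'$. The system is

- *positive* if there is a nonempty set $\mathcal W$ of configurations in which, for $j=1,2$, every member is the tail of a $j$-step and the head of a $j$-step, both inside $\mathcal W$ and of size at most 1;
- *negative* if there is no nonempty set of configurations in which, for $j=1,2$, every member is the tail of a $j$-step inside the set of size at most 24.

**Lemma 5.** *Every language in EXPTIME has a polynomial-time reduction that maps Yes-instances to positive systems and No-instances to negative systems.*

*Proof.* By [1], the language is decided by an alternating polynomial-space machine. We may assume that it branches in two, halts on every branch, and starts by writing its input on the binary tape $0^n$.

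We turn it into a program with a polynomial-size state set $P$ and instructions $(p,a,\Delta,p')$. Here $a\in\mathbb Z_3$ is a *request*, and $\Delta$ is zero or a signed unit vector. The instruction answers request $a$ by taking $(p,\tau)$ to $(p',\tau+\Delta)$, provided $\tau+\Delta\in\{0,1\}^n$. A set of pairs $(p,\tau)$ is *closed* if every request at every member can be answered inside the set.

The main states record the machine's state and head position. On request 0 or 1, the program simulates a transition. It reads the scanned bit by flipping it, and flips it back if needed. The request selects the transition at universal states, while both transitions are available at existential states. Accepting states loop, and rejecting states cannot answer.

On request 2, the program erases the tape and returns to the initial state $p_0$. It does so by either clearing, or setting and then clearing, each bit in turn. All intermediate states ignore the request.

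Repeating request 2 shows that every nonempty closed set contains $(p_0,0^n)$. Hence such a set exists exactly when the machine accepts.

Put $B=51n^{24}$ and $w_i=\sum_{e=0}^{24}(iB)^e$. Suppose $\eta\in\{-2,\dots,2\}^n$ has at most 25 nonzero entries and $w\cdot\eta=0$. Each sum $\sum_i\eta_i i^e$ with $0\le e\le24$ has absolute value less than $B$, so all these sums vanish. The Vandermonde determinant then gives $\eta=0$.

Let $Q=P\times\mathbb Z_3\times\{0,\dots,\sum_iw_i\}$, and let $\varphi$ be the last coordinate. The relation $E_1$ takes $(p,a,\sigma)$ to $(p',a',\sigma+w\cdot\Delta)$, for every instruction $(p,a,\Delta,p')$ and every $a'$. The relation $E_2$ takes $(p,a,\sigma)$ to $(p,a+1,\sigma)$.

Suppose the machine accepts, and take a minimal nonempty closed set. Each member has a predecessor in the set, since it could otherwise be deleted. The configurations $((p,a,w\cdot\tau),\tau)$, with $(p,\tau)$ in this set and $a$ arbitrary, show that the system is positive.

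Conversely, by the choice of $w$, a 1-step of size at most 24 changes the tape by exactly $\Delta$, and a 2-step of size at most 24 leaves it unchanged. So a set witnessing that the system is not negative projects to a closed set. ∎

The next lemma expresses a table of allowed values by a single sum.

**Lemma 6.** *Fix $d$. Suppose we are given items with nonzero vectors in $\mathbb N^d$ and at most four finite tables $\Gamma_j\subseteq\mathbb N^d$, all in unary. In polynomial time we can add auxiliary items and compute positive unary weights and targets $\sigma_j$ with the following property. A set of old items extends by auxiliary items to a set of weight $\sigma_j$ if and only if its vector sum lies in $\Gamma_j$. Every such extension uses exactly one auxiliary item.*

*Proof.* Read each vector $\gamma$ as a number $\langle\gamma\rangle$ in a base $B$ exceeding all coordinates in the tables and in the sum of all items. This gives the old weights, whose total is less than $M=B^d$. Number the tables from 1 and put $\sigma_j=(4+j)M$. For each $\gamma\in\Gamma_j$, add an item of weight $\sigma_j-\langle\gamma\rangle$. Any two auxiliary items weigh more than $8M$. So a set of weight $\sigma_j$ has exactly one, it belongs to table $j$, and the old items sum to its vector $\gamma$. ∎

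## 3 EXPTIME-hardness for Pathwidth Three

### Reduction

We construct $(G,s,t,k)$ from a checksum system. To *tie* a vertex $p$ to $s$ means to add a new vertex $p^s$ adjacent to $p$ and $s$. Tying $p$ to $t$ adds $p^t$ in the same way.

**The base gadget.** Add $s$, $t$, and two triangles $sr_1r_1'$ and $sr_2r_2'$. Let $X=\{r_1,r_1',r_2,r_2'\}$.

**Encoding configurations.** A *dial* is a binary variable, declared *single* or *double*. A *literal* is a dial together with a value. The *tape* consists of $n$ double dials. Each two-element subset of $X$ has a *register*, with one dial for every $q\in Q$. The registers of $\{r_1,r_1'\}$ and $\{r_2,r_2'\}$ consist of single dials, and the other four of double dials.

A *reading* is a set of literals with at most one literal per dial. It *shows $q$* on a register if it gives value 1 to dial $q$ and value 0 to all other dials of that register. It is *valid for $r\in X$* if it uses only the tape and the three registers of $r$, and the following holds.

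- For $r=r_j$, it shows the same $q$ on all three registers and has at least $n-1$ tape literals.
- For $r=r_j'$, it shows $q$ on the single register and $q'$ on the two double registers, where $(q,q')\in E_j$. It also specifies a whole tape $\tau'$ with $w\cdot\tau'=\varphi(q')$.

Validity depends only on 20 polynomially bounded sums. For each register, these are the number of literals, the number of ones, and the sum of the indices of the ones. For the tape, they are the number of literals and the checksum. Apply Lemma 6 to obtain weights and targets $\sigma_r$.

For each auxiliary item, add a single dial whose literal 1 is that item. For each $r\in X$, add a single *clock dial*, which has only a literal 0. Let $D$ be the total number of dials, and multiply all weights and targets by $6D+2$. Let $H$ be the least multiple of $6D+2$ exceeding all targets. Give literal 0 of each added dial weight $H$. Now the readings of weight $\sigma_r$ are exactly the readings valid for $r$, each completed by its auxiliary item.

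**Links.** A *link* from $z$ to $y$ is a path
$$z,\ m,\ m_1,\ m_2,\ m_3,\ m_4,\ x,\ x',\ y$$
in which $m$ is tied to $t$ and $x$ is tied to $s$. These vertex names, like those in the next two gadgets, are local.

**The dial gadget.** A single dial is a path $e^0de^1$. A double dial consists of a path $e^0dz$, a link from $z$ to $d'$, and an edge $d'e^1$, with $z$ tied to $s$. The *centres* $d$ and $d'$ are tied to $t$.

**The chain gadget.** A *block* is an edge $yz$ of one of three types.

| Type | Attachment | Distances of $y,z$ from $t$ |
|---|---|---|
| 1 | $z$ is adjacent to $t$ | $2,1$ |
| 2 | $z$ is tied to $t$ | $3,2$ |
| 3 | $y$ is tied to $t$ | $2,3$ |

A *chain ending at $e$* is a sequence of blocks, with a link from each $z$ to the next $y$ and a link from the last $z$ to $e$.

- A literal of value $i$ and weight $\omega$ gets a chain ending at the vertex $e^i$ of its dial. It has $\omega$ blocks of type 3 followed by $\omega$ blocks of type 1. Its first vertex $y$ is extended by a path $xx'y$, with $x$ tied to $s$.
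- Each $r\in X$ gets a *clock chain* ending at the vertex $e^1$ of its clock dial. It has one block of type 3, called the *head*, then $\sigma_r$ blocks of type 2, and then $H-\sigma_r$ blocks of type 1. The vertex $y$ of the head is adjacent to $r$.

Let $L_i$ be the total number of blocks of type $i$.

**The test gadget.** Add the paths
$$sb_1b_2bg,\quad sa_0g,\quad gch,\quad a_0a_1\cdots a_6h,\quad gu_4u_5u_6u_7,\quad tv_1\cdots v_7,\quad v_2oh$$
and the edge $gv_1$. Tie $b$ and $g$ to $t$. Finally, add

- a vertex $f$ adjacent to $u_5,v_5,h$;
- a set $A$ of $L_1-H$ vertices, each adjacent to $u_6,v_6,h$;
- a set $B$ of $L_2+H$ vertices, each adjacent to $u_7,v_7,h$.

The literals of the clock dials ensure that $|A|\ge2$. The number $k$ allows one agent per block, one per centre, and one more, the *guard*.

### Intuition for the correctness

With Romeo on $s$, every block agent must stay at the $z$-end of its block. When Romeo visits $r\in X$, the agents of its clock chain must move to their vertices $y$. The test gadget demands $|A|$ agents within distance one of $t$ and $|A|+|B|$ agents within distance two, up to a small error. To meet both demands, Divider must also shift literal chains of total weight exactly $\sigma_r$. He thereby exhibits a valid reading.

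Consecutive readings cannot contradict each other, and double dials keep their values while Romeo passes through $s$. So a walk around triangle $j$ forces a $j$-step.

**Lemma 7.** *If the system is positive, then Divider wins.*

*Proof.* We first give the strategy for as long as Juliet stays on $t$ and Romeo stays in $N[s]\cup\{a_1,a_2\}$. The guard stays on $g$.

A chain *rests* if its agents are on the vertices $z$, and is *shifted* if they are on the vertices $y$. A single dial rests with its agent on $d$, and *exposes* value $i$ with its agent on $e^i$. The two agents of a double dial use these placements, of which consecutive ones are one move apart:

| Expose 0 | Rest at 0 | Rest at 1 | Expose 1 |
|---|---|---|---|
| $(e^0,x')$ | $(d,x')$ | $(z,d')$ | $(z,e^1)$ |

When Romeo is outside $X$, everything rests, and the double dials encode some $(q,\tau)\in\mathcal W$, with $q$ on all four double registers. There is one exception. If Romeo is on $z^s$ or $x^s$ of a double dial, its first agent stands on $z$ until he leaves.

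When Romeo enters $r_j$ from $s$, Divider chooses a $j$-step of size at most 1 in $\mathcal W$ whose tail is the current configuration. When Romeo enters $r_j'$ from $s$, he chooses one whose head is the current configuration. Write the step as $(q,\tau)\to(q',\tau')$. It determines a valid reading for $r_j'$. It also determines one for $r_j$, which shows $q$ and contains the bits on which $\tau$ and $\tau'$ agree.

With Romeo on $r\in\{r_j,r_j'\}$, Divider exposes the literals of the completed reading for $r$ and shifts their chains. He also shifts the clock chain of $r$ and puts the agent of its clock dial on $e^1$. Everything else rests. A resting double dial takes its value from $(q',\tau')$ when $r=r_j$, and from $(q,\tau)$ when $r=r_j'$.

When Romeo returns to $s$, Divider adopts $(q,\tau)$ if he came from $r_j$, and $(q',\tau')$ if he came from $r_j'$. By the table, each of these changes takes one reply.

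It remains to win when a lover deviates. We use the first case that applies.

*Romeo moves to a vertex $x$ or to $b_2$.* All chains rest. Some double dial that Romeo has not entered rests at 1, so it has an agent at distance two from $s$. If Romeo is on $b_2$, then $\{s,b\}$ wins. If he is on $x$, then $\{s,m,p\}$ wins, where $p$ is the first vertex beyond $x'$ that is tied or adjacent to $t$. Both $m$ and $p$ have their own agents within distance one. At the start of a literal chain, omit $m$.

*Juliet moves to a vertex other than $v_1$.* An agent of a resting type-1 block in another chain can take $t$. If she is on $p^t$ and an agent is within distance one of $p$, then $\{t,p\}$ wins.

Otherwise, she is on $m^t$ or $z$ of a link whose vertex $z$ has no agent. If she is on $m^t$, then $\{t,z,x\}$ wins. Indeed, the agents on the two sides of the link are within distance two of $z$ and $x$, respectively. Distance two occurs only if Romeo was in $X$, and then he is still at distance at least two from both. If she is on $z$, replace $z$ by the occupied vertex $y$ of its block.

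*Romeo moves to $a_3$ and Juliet stays on $t$.* Then $\{a_0,h\}$ wins, using an agent at distance two from $s$ and the guard.

*Juliet moves to $v_1$.* Call this round 1. The block agents form three nonempty *waves*, at distances 1, 2, and 3 from $t$. The first wave has at least $|A|$ agents, and the first two have at least $|A|+|B|=L_1+L_2$. This is clear at rest. With Romeo on $r$, exactly $H$ type-1 agents are shifted. The $\sigma_r$ shifted type-2 agents are offset by the shifted type-3 agents.

Divider's plan is to send every block agent, at full speed, along a shortest path to $t$ and then along $tv_1v_2oh$. The guard waits in reply 1 and moves to $c,h,f$ in replies 2, 3, 4. Divider abandons the plan in the following events.

- *Round 2.* If Juliet stays on $v_1$, an agent moves from $t$ to $g^t$ and the others wait. After round 3, $\{t,g,h\}$ wins. If she moves to $v_2$ and Romeo is not on $a_0$, then $\{t,g,h\}$ wins at once.
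- *Round 3.* If Romeo is not on $g$, then $\{v_1,g,h\}$ wins. If Juliet is on $o$, then $\{v_2,h\}$ wins. The position with the lovers on $g,v_2$ is treated below.
- *Round 4.* If Romeo is on $c$, then $\{g,h\}$ wins. If Juliet stays on $v_3$, then $\{v_2,v_5\}$ wins.
- *Round 5.* If Juliet is not on $v_5$, then $\{v_2,v_5\}$ wins.

If none of these events occurs, the plan is unobstructed. After reply 5 the waves are on $h,o,v_2$ and the guard is on $f$. After round 6, both lovers are at distance at least one from $A$ and at least two from $B$. So $\{v_2,f\}\cup A\cup B$ wins.

Finally, suppose the lovers are on $g,v_2$ after round 3. The guard goes to $h$, the first wave stays on $v_1$, and Divider waits for a lover to move. If Juliet moves to $o$ or $v_3$, then $\{v_2,h\}$ or $\{v_2,v_5\}$ wins, respectively. Suppose only Romeo moves.

- If he moves to $c$, then $\{g,h\}$ wins.
- If he moves to $a_0$, $b$, or $g^t$, then $\{v_1,g,h\}$ wins.
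- If he moves to $u_4$, one agent takes $g$. Should Juliet move in the next round, she loses as above. Otherwise $\{v_1,h,v_5\}$ wins, with that agent going to $h$ and the guard to $v_5$. ∎

**Lemma 8.** *If the system is negative, then Facilitator wins.*

*Proof.* Suppose Divider wins. All positions below are safe.

*Zones.* Let Juliet be on $t$. Put $\delta=0$ if Romeo is on $s$, and $\delta=1$ if he is in $X$. Along a chain or dial, consider a vertex $x$ tied to $s$ and the nearest vertex $p$ on one side that is tied or adjacent to $t$. They determine a path between the lovers. Its zone consists of the path, the ball of radius $1+\delta$ about $x$, and also $N[p]$ if $p$ is tied.

Each link contains one such path. We call its zone the *zone of the link*. It extends from $z$ to $x'$ if $\delta=0$, and from $z$ to $y$ if $\delta=1$.

Each block other than a head has one such path, and each centre has two. To a head we assign the path $sryy^tt$, used only for $\delta=0$. To the guard we assign $sb_1b_2bb^tt$ and $sa_0gg^tt$, extended to Romeo if $\delta=1$. The *territory* of a block, a centre, or the guard is the union of the zones of its paths.

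*Romeo on $s$.* The $k$ territories are disjoint. By Lemma 3, each holds exactly one agent, which lies in all of its zones. So the guard is on $b$ or $g$, and the agent of each centre is in the closed neighbourhood of that centre.

Call a block agent *forward* if it is in the zone of the link after its block. A dial agent cannot be in the zone of the last link of a chain, so the last block agent is forward. It is then outside the zone of the preceding link. By induction, all block agents are forward. Each is on $z$, or possibly on the following $m$ if its type is 2.

Give a double dial the *value* 1 if its first agent is on $z$, and 0 otherwise. In the latter case, its internal link forces its second agent onto $x'$.

*Romeo in $X$.* Let Romeo move from $s$ into a triangle, and possibly on to its third vertex. Both vertices are free when he needs them. During these two rounds, block agents stay within distance two of the positions just described. So they reach no vertex $x$ or $x^s$ and no territory of another agent, ignoring the territories of heads.

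After the first reply, $s$ is free. Lemma 3 again confines the guard and the centre agents as above, and puts every block agent other than those of the heads in its territory. Hence $s$ is also free after the second reply, and the same conclusions hold then.

Consider either position, with Romeo on $r$. If an agent of a chain is not forward, the link zones force each later agent of the chain onto its $y$ or the preceding $x'$. They also force the dial agent onto the end $e^i$ of the chain. This happens in the clock chain of $r$, because the path $ryy^tt$ forces the agent of its head onto $y$ or $y^t$.

Say that a literal is *read* if some type-3 agent of its chain is not forward. If literal 1 of a double dial is read, its internal link forces its first agent onto $z$. Since agents move at most one edge per reply, we obtain two facts.

- **(a)** Opposite literals are not read in the same position or in consecutive positions.
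- **(b)** A literal of a double dial that is read immediately before or after a position with Romeo on $s$ agrees with the value of the dial in that position.

*The test.* Call an agent *near* if it is within distance two of $s$ or $t$. We claim that, with Romeo on $r$, at least $|A|$ agents are adjacent to $t$ and at least $|A|+|B|$ agents are near. To see this, let the lovers play
$$(s,v_1),\ (a_0,v_2),\ (g,v_3),\ (u_4,v_4),\ (u_5,v_5),\ (u_6,v_6),\ (u_7,v_7).$$

Agents other than the guard enter the test gadget only through $t$, from reply 1 on, or through $s$, from reply 2 on. After reply 1, only the guard can be in the zone of $sb_1b_2bgv_1$. So it is on $b_2,b,b^t$, or $g$, and round 2 is legal. After reply 2, only the guard can be in the zone of $a_0\cdots a_6hov_2$, and it must be on $c$.

Romeo holds $g$ during reply 3. Thus the other agents cannot reach $h$ before reply 5, nor $u_i$ or $v_i$ before reply $i$. Rounds 3, 4, and 5 are therefore legal. After reply 5, the common neighbour $f$ of the lovers must be occupied, and only the guard can be there. Hence rounds 6 and 7 are legal too.

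All of $A$ must be occupied after reply 6. These agents were on $h$ after reply 5, so they started adjacent to $t$. All of $B$ must be occupied after reply 7, by different agents. These reached $h$ by reply 6. The guard is near, and so is every other such agent, because $h$ is at distance four from both $s$ and $t$. This proves the claim.

*Counting.* Let $\omega$ be the total weight of the read literals. An agent adjacent to $t$ is a forward type-1 agent, the first non-forward agent of its chain, the agent of a head, or not a block agent. There are $2D$ chains and at most $2D+1$ agents outside blocks. Hence
$$L_1-H\le L_1-\omega-(H-\sigma_r)+6D+1 .$$
The type-3 agents of unread literal chains are not near. Neither are the $\sigma_r$ type-2 agents of the clock chain of $r$. Hence
$$L_1+L_2\le L_1+(L_2-\sigma_r)+(\omega+4)+2D+1 .$$
So $|\omega-\sigma_r|\le6D+1$, and divisibility gives $\omega=\sigma_r$. The read literals thus form a completed reading valid for $r$.

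*Extracting steps.* From a safe position with the lovers on $s,t$, Romeo can move to any vertex of $X$. By (b) and validity, all four double registers encode one state $q$, and the tape $\tau$ satisfies $w\cdot\tau=\varphi(q)$. So the position encodes a configuration.

Let Romeo walk along $s,r_j,r_j',s$, reaching a position that encodes $(q',\tau')$. By (a), the two readings agree on their common register and on at least $n-1$ tape bits. By (b) and validity, $(q,\tau)\to(q',\tau')$ is a $j$-step of size at most 1. The encoded configurations therefore show that the system is not negative. ∎

It remains to bound the parameters. Deleting $s$, $t$, and the test gadget leaves a forest of caterpillars. Take a path decomposition of width one for this forest, append the bags
$$\{b_1,b_2\},\ \{b_2,b\},\ \{b,b^t\},\ \{b,g\},\ \{g,g^t\},\ \{g,a_0\},$$
and add $s,t$ to every bag.

Continue from the triple $\{g,a_0,t\}$. A bag of size four can replace a vertex of the current triple by a neighbour, or cover a vertex whose neighbours all lie in the triple. Advance $t$ to $v_2$ and $a_0$ through $a_1,\dots,a_6$ to $h$, and cover $c$ and $o$. Then advance to $\{u_i,v_i,h\}$ for $i=5,6,7$, covering $f$, $A$, and $B$ in turn. This gives pathwidth at most three.

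The set $\{s,t,g,h,u_6,u_7\}$ meets every cycle. Since the construction takes polynomial time, Lemmas 5, 7, and 8 prove Theorem 1(1).

## 4 EXPTIME-hardness for Feedback Vertex Set Number Two

### Reduction

We start again from a checksum system, with fresh notation for the graph. Let $E_0$ be the identity relation on $Q$.

**Encoding steps.** The items are divided into classes. Classes 1 and 2 each contain three copies of every $q\in Q$. Class 3 contains the *tape items* $(i,0)$ and $(i,1)$ for $1\le i\le n$. For $j\in\{0,1,2\}$, a set is *$j$-valid* if, for some $(q,q')\in E_j$, it consists of

- the three copies of $q$ in class 1 and the three copies of $q'$ in class 2, and
- $n$ tape items, such that the indicator vector $\tau$ of the chosen items $(i,1)$ satisfies $w\cdot\tau=\varphi(q)$.

Validity depends only on the count and index sum in each of the six copies of $Q$, the number of tape items, and the checksum. Apply Lemma 6, put the auxiliary items in class 3, and multiply all weights $\omega_i$ and targets $\sigma_j$ by 7. Put
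$$H=1+\max_j\sigma_j,\qquad W=4H,\qquad \nu=n+7.$$

Give each item $i$ so far $\omega_i$ *early* demands and $W-2\omega_i$ *late* demands. For each $j$, add a class $4+j$. It has $H-\sigma_j$ items with one early demand each and $2\sigma_j$ items with one late demand each.

Let $P_1$ be the total number of early demands minus $H$. Let $P_2$ be the total number of late demands minus $\nu W$. Both are positive: two auxiliary items already weigh at least $H$, and classes 1–3 contain more than $2\nu$ items, each with at least $W/2$ late demands.

Put $\theta_c=10c$. Let $N_c$ be $P_1+P_2$ plus the number of items in classes $1,\dots,c$. Set $k=N_6+3$ and $\Lambda=70$.

**The base gadget.** Add $s$, $h$, $y_0=t$, and two neighbours $y_1,y_2$ of $t$. For $j=0,1,2$, add a vertex $c_j$ and the triangle $hy_jc_j$.

A *checkpoint* will be a vertex with a private path to $h$, its *line*, and a private path of length $10\Lambda$ to $t$, its *exit*. *Height* on a line is measured from $h$. Add a checkpoint $u$ adjacent to $s$, with a line of length $\Lambda-1$ and, exceptionally, two exits.

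Every other gadget has a *leg* of length $\Lambda$ from $s$ to its *centre*, and *branches* of length $\Lambda$ starting at the centre. Unless stated otherwise, each branch ends in a checkpoint. A checkpoint at distance $\ell$ from $s$ along its gadget has

- *deadline* $L$ if its line has length $\ell-1-L$;
- *floor* $\theta$ if its line has length $\ell-1+\theta$.

**The pool gadget** has $P_1$ checkpoints of floor 4 and $P_2$ checkpoints of floor 5.

**The sum gadget** has one branch for each item $i$, ending in a vertex $\rho_i$ that is not a checkpoint. If $i$ is in class $c$, then $\rho_i$ is adjacent to a checkpoint $b_i$ of floor $\theta_c-2$. For each demand of $i$, a path of length $\Lambda$ joins $\rho_i$ to a new checkpoint. Its deadline is 4 for an early demand and 5 for a late demand.

**The counting gadgets.** There are $k+1$ copies of a gadget with $k-1$ checkpoints of deadline 60. For each $c\le3$, there is also a gadget with $N_c+2-\beta_c$ checkpoints of deadline $\theta_c-1$, where $(\beta_1,\beta_2,\beta_3)=(3,3,n+1)$.

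**The selection gadgets.** For $j=0,1,2$, the gadget $T_j$ has $N_{4+j}$ checkpoints of deadline $\theta_{4+j}-1$. A path of length $\Lambda-1$ joins its centre to $c_j$. A path of length $\Lambda$ joins the midpoint $m_j$ of its leg to $h$.

**The transition gadgets.** For $a=1,2$, let $r_a$ be the neighbour of $s$ on the leg of a gadget $R_a$. A path of length $3\Lambda$, the *bypass*, joins its centre to $h$. It has

- $P_1$ checkpoints of deadline 4, $P_2$ of deadline 5, and two of deadline $\Lambda-1$;
- for each class $c$, as many further checkpoints as the class has items, of which $\beta_{a,c}$ have deadline $\theta_c$ and the rest have deadline $\theta_c-1$.

Here $\beta_{a,a}=3$ and $\beta_{a,3}=n+5$. In all other cases, $\beta_{a,c}$ is the size of class $c$.

The *level* of a vertex, or of an agent on it, is its distance from $h$ in $G-t$. The vertex $s$ has level $\Lambda$, and all vertices of legs and branches have level at least $\Lambda$.

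### Intuition for the correctness

A floor keeps an agent high on its line, and a deadline requires an agent of low level. Call an item $i$ of class $c$ *selected* if the agent on the line of $b_i$ has height at least $\theta_c$. That agent can reach $\rho_i$ before Romeo and so cancel all demands of $i$.

With the lovers on $s,y_j$, the gadgets force the selected items of classes 1–3 to have weight $\sigma_j$. Passing through the position $r_a,t$ lets Facilitator change $j$. During this passage, Divider must keep the selection in class $a$ and nearly all of the tape. Each lover moves only on a three-vertex path, but their joint positions form the cycles that drive the computation.

**Lemma 9.** *If the system is positive, then Divider wins.*

*Proof.* With the lovers on $s,y_j$, Divider keeps a $j$-step of size at most 1 in $\mathcal W$, using a loop if $j=0$. Let $U$ be the corresponding set of weight $\sigma_j$, with tape items $(i,\tau_i)$ taken from the tail of the step. Note that $|U|=\nu$.

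Two *guards* stand on $h,c_j$, and the *closer* stands on $u$. Each pool line has an agent at its floor. The agent of an item $i$ in class $c$ stands on the line of $b_i$. Its height is $\theta_c$ if $i\in U$ or $c=4+j$, and $\theta_c-1$ otherwise.

When Juliet moves from $y_j$ to $y_{j'}$, the guards move from $h$ to $c_{j'}$ and from $c_j$ to $h$. If Romeo stays on $s$, the item agents can adopt any $j'$-step in the same reply.

*Romeo enters a gadget other than $R_1,R_2$.* The closer takes $s$, and Divider wins whatever Juliet has just done. In the first three cases below, $h$ stays occupied and Lemma 4(2) applies. The exits are too long for Juliet to interfere.

- In the pool gadget, each pool agent climbs to its checkpoint.
- In the sum gadget, agents of selected items go to $\rho_i$ and the other item agents go to $b_i$. The selected items have $H$ early and $\nu W$ late demands. So exactly $P_1$ early and $P_2$ late demands remain, and the pool agents reach their checkpoints through $h$ in time.
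- In $T_j$, if a guard is on $c_j$, it takes the centre. Otherwise the guards take $h$ and $c_j$, while the pool agents and the agents of classes at most $4+j$ go to the checkpoints.
- In a counting gadget of deadline $L$, there are as many agents of level at most $L$, including the guards, as checkpoints. They gather on $h$ during the first $L$ replies. After the next round, Lemma 4(1) applies to $s$ and the checkpoints.

*Romeo enters $R_a$.* Divider extends his step to three steps of size at most 1 in $\mathcal W$, one for each $j$. They have a common tail if $a=1$ and a common head if $a=2$. The union of their sets has three items in class $a$ and at most $n+5$ in class 3. Extend it to a set with exactly $\beta_{a,c}$ items in every class $c$.

Assign the agents of these items to the checkpoints of deadline $\theta_c$, and the other item agents to those of deadline $\theta_c-1$. Assign the pool agents to deadlines equal to their floors, and the closer to deadline $\Lambda-1$.

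Suppose Romeo is at distance $\delta$ from $s$ on the leg. An agent with deadline $L\ge\delta$ stands at height $L-\delta$ on its original line. An agent with deadline $L<\delta$ stands at height $\delta-L$ on its assigned line. While $\delta<\Lambda$, the guards follow Juliet as above. If Romeo returns to $s$, Divider adopts whichever of the three steps matches her position.

Suppose Romeo reaches the centre $v$. Before the reply, the closer and a guard are on $h$. If Juliet is on $y_j\ne t$, then $\{t,h,c_j\}$ wins. If she is on $t$, the guard on $h$ enters the remaining line of deadline $\Lambda-1$, and the other guard takes $h$. This is undone if Romeo steps back.

If Romeo enters a branch, the agent of that branch climbs and descends as he advances and retreats. It reaches the checkpoint when he is adjacent to it. If he goes distance $2\Lambda$ along the bypass, then $\{v,h\}$ wins, using the closer.

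*Other moves of Juliet.* Suppose Romeo was at or beyond $v$, and she moves from $t$ to $y_j$ or $c_j$. The guard on $h$ takes $t$, and an agent at height one takes $h$. An agent of deadline 60, at height 10, walks to $m_j$ in 80 replies. Such agents exist because at most one has climbed further. In $G-\{t,h\}$, both lovers are at distance at least 104 from $m_j$. So $\{t,h,m_j\}$ wins.

Finally, suppose she enters an exit of a checkpoint $p$, and Romeo has not just lost in one of the ways above. A guard on $h$ can take $t$. Another agent has level at most one, so its distance from $p$ is at most $1+\operatorname{dist}(h,p)$. No route of a lover through $h$ or $t$, or along an exit, is shorter.

Romeo's only other route to $p$ is the unique one in the tree $G-\{h,t\}$. Some agent other than that guard is at most as far from $p$ as this route is long. If $p=u$ or $p$ has a floor, take the original agent of its line. If $p$ is in Romeo's gadget, take its assigned agent. Otherwise take the agent of level at most one. Sending the nearer of the two candidates to $p$ shows that $\{t,p\}$ wins. ∎

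**Lemma 10.** *If the system is negative, then Facilitator wins.*

*Proof.* Suppose Divider wins. All positions below are safe.

*Runs.* Suppose $t$ has no agent, Juliet is on some $y_j$, and Romeo is at distance $\delta\le1$ from $s$ on a leg. In a *run*, Juliet goes to $t$ and stays there, while Romeo walks to the centre in $\Lambda-\delta$ rounds. An agent outside the gadget can get ahead of him only through $h$, and is then too late to obstruct him.

After the last reply, consider a branch ending in a checkpoint of deadline $L$. The path through this branch and its exit has a zone consisting of the branch, the exit, and the line from height $\Lambda-L$ upwards. These zones are disjoint. So the checkpoints need distinct agents, and an agent coming from outside the gadget must have started at level at most $L-\delta$.

*Romeo on $s$.* Let Juliet be on $y_j$, with no agent on $t$. One of the $k+1$ identical counting gadgets contains no agent. A run in it shows that $k-1$ agents have level at most 60. The paths through the two exits of $u$ force the last agent, the closer, onto $u$.

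Now apply Lemma 3 to the following paths, considering only vertices of level at most 60.

- The path through a checkpoint of floor $\theta$ and its exit needs an agent on its line, at height at least $\theta$. This accounts for $k-3$ agents. Call the other two the guards.
- The path through the centre of $T_j$ and $c_j$ to Juliet needs a guard in $T_j$, counting $c_j$ as part of $T_j$.
- The paths through the two bypasses and $h$ force the other guard onto $h$.

A run in the counting gadget of class $c\le3$ shows that at most $\beta_c$ items of this class are selected, since agents of higher classes have level at least $\theta_c+8$. So the set $U$ of selected items in classes 1–3 has $|U|\le\nu$. For $j'\ne j$, a run in $T_{j'}$ shows that at most two items of class $4+j'$ are selected, since only the guards can replace their agents.

Next, run in the sum gadget. No agent can obstruct Romeo. If item $i$ is not selected, every agent starts at distance at least $2\Lambda$ from $\rho_i$. At the end of the run, no agent is within distance $\Lambda-1$ of $\rho_i$. Outside this ball, the zones for the demands of $i$ are disjoint, and each includes its line only from height $\Lambda-L$ upwards. So each demand of $i$ needs its own agent, of initial level at most 4 if early and at most 5 if late.

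Only pool agents and guards qualify. The selected items therefore have at least $H-2$ early demands, and at least $H+\nu W-2$ demands in total. This gives
$$\omega(U)+(H-\sigma_j)+4\ge H-2,$$
$$\nu W-\omega(U)+(H+\sigma_j)+4\ge H+\nu W-2 .$$
Hence $|\omega(U)-\sigma_j|\le6$, and so $\omega(U)=\sigma_j$. Thus $U$ is a $j$-valid set together with one auxiliary item.

*Passing through $r_a,t$.* Let the lovers move to $r_a,t$, and let Divider reply. Consider a run in $R_a$ from this position. Any agent already in $R_a$ has level one, so the bounds for runs apply to it as well.

The $k-1$ checkpoints need $k-1$ agents, and the path along the bypass needs another one on the bypass or on $h$. So every agent must reach $h$ within $\Lambda-1$ replies. In particular, the closer is not on $s$.

Call an item of class $c$ *active* if its agent now has level at least $\theta_c-1$. The checkpoints of deadline at most $\theta_c-1$ show that class $c$ has at most $\beta_{a,c}+2$ active items.

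Since $s$ is free, the paths through $c_0$ and the bypasses again force the guards into $T_0$ and onto $h$. So the lovers can move to $s,y_{j'}$ for any $j'$. After the reply, the guards are forced into $T_{j'}$ and onto $h$ in the same way, and no other agent can have reached $t$. Our earlier analysis therefore yields a set $U'$ of weight $\sigma_{j'}$.

All items of $U\cup U'$ were active. Class $a$ had at most five active items, so $U$ and $U'$ contain the same triple in that class. Class 3 had at most $n+7$ active items, of which each set contains $n+1$. So their tapes differ in at most 12 bits.

*Extracting steps.* Every safe position with the lovers on $s,t$ gives a 0-valid set, and hence a configuration $(q,\tau)$. For $j\in\{1,2\}$, play
$$(r_1,t),\ (s,y_j),\ (r_2,t),\ (s,t).$$
The states selected in classes 1 and 2 change from $(q,q)$ to some $(q,q')\in E_j$, and then to $(q',q')$. The tape changes in at most 24 bits. These configurations show that the system is not negative. ∎

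The graph $G-\{h,t\}$ is a tree. To bound the treedepth, delete $h,t,s$. In three further stages, delete at most one vertex per component: first the centres and $u$, then the vertices $\rho_i$ and $m_j$, and then the remaining checkpoints. What remains are paths with fewer than $2^{10}$ vertices, each of treedepth at most 10. So $G$ has treedepth at most 16. The construction takes polynomial time, and Lemmas 5, 9, and 10 prove Theorem 1(2).

## 5 Conclusion

For each of pathwidth, treewidth, and feedback vertex set number, Rendezvous passes directly from polynomial time to EXPTIME-completeness. The first hard values are three, three, and two.

Our two optimal bounds are attained by different graphs, and we do not know whether hardness persists when pathwidth three and feedback vertex set number two are imposed together. For treedepth, the first EXPTIME-complete value lies between 4 and 16, and we have not tried to optimize it. The question of [5] about the vertex cover number alone is not settled by our reductions.
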